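\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{notation}{Notation}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathrm{Torsion}}
\newcommand{\Lin}{\mathrm{Linking}}
\newcommand{\Diff}{\mathrm{Diff}}

\title{Torsion and Linking number through a vector field on a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For an isotopy of $\mathcal{C}^1$ diffeomorphisms of $\R^2$ starting at the identity, A.~Florio proved that the finite-time linking number of two points equals the finite-time torsion of some point of the segment between them. We give a short, self-contained proof of this theorem. It rests on two facts: a vector field pointing into a triangle has a zero, and the sum of two vectors with the same direction has that direction too.
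\end{abstract}

\section{Introduction}

Let $(F_t)_{t\in[0,1]}$ be an isotopy of $\mathcal{C}^1$ diffeomorphisms of the plane with $F_0=Id_{\R^2}$. One can measure how much it rotates by following a tangent vector or by following a pair of points. The \emph{torsion} at time $1$ of a vector $\xi\neq0$ based at $z$ is the total angle through which $DF_t(z)\xi$ turns. The \emph{linking number} at time $1$ of two points $x\neq y$ is the total angle through which $F_t(y)-F_t(x)$ turns.

The asymptotic form of the torsion goes back to D.~Ruelle \cite{ruelle}. F.~B\'eguin and Z.~Rezig Boubaker \cite{beguin} constructed orbits of non-zero torsion by showing that a large linking number forces a large torsion somewhere. Their estimate loses a factor $3$ and an additive constant. The main theorem of A.~Florio's article \cite{florio} removes both losses.

\begin{theorem}[Theorem 1.1 in \cite{florio}]\label{main}
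Let $(F_t)_{t\in[0,1]}$ be an isotopy in $\Diff^1(\R^2)$ from $Id_{\R^2}$ to $F_1=F$. Let $x,y$ be distinct points of $\R^2$ and put $l=\Lin_1((F_t)_t,x,y)$. Then some point $z$ of the segment $[x,y]$ satisfies
\[
\Tor_1((F_t)_t,z,y-x)=l.
\]
\end{theorem}

\noindent Rolle's theorem gives this equality modulo $\pi$, so the difficulty lies in counting the turns. In \cite{florio}, building on \cite{beguin}, this is done as follows. After a modification of the isotopy, a piece of the arc $F([x,y])$ is lifted to the universal covering of a punctured plane and completed to a simple closed curve with corners. The Turning Tangent Theorem is applied to that curve, and a comparison result carries the angles back to the plane. The lifted arc need not be regular at the puncture, which calls for a further argument.

Questions of this kind are older than their use in dynamics. In terms of the chords and tangents of the simple arc $F([x,y])$, Theorem \ref{main} is a form of A.~Ostrowski's topological sharpening of Rolle's theorem \cite{ostrowski}, which was taken up by H.~Hopf \cite{hopf} and E.~R.~van Kampen \cite{vankampen}.\footnote{We describe these three papers from memory, and we have not been able to compare their proofs with ours line by line.} The version modulo $2\pi$ was deduced from the Jordan curve theorem by I.~Rosenholtz \cite{rosenholtz}; see also \cite{almira}.

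Our purpose is to give a simpler proof of Theorem \ref{main}. We take a shortest subsegment of $[x,y]$ whose endpoints have linking number $l$, a point of torsion $l$ counting as a subsegment of length zero. If its length is positive, an explicit vector field points into the triangle formed by its pairs of points. At a zero of this field, two consecutive chords of $F([x,y])$ have the same direction while their sum has a different one, which is absurd.

The proof needs neither the Turning Tangent Theorem nor the Jordan curve theorem. The isotopy is left as it is, the arc is neither lifted nor closed up, and there is no division into cases. The only result we quote is the existence of continuous arguments on a convex set.

Several ingredients are borrowed. Recording all chords and tangents in one continuous function on a triangle is the device of Hopf \cite{hopf}. Comparing angles with that of the chord issued from the first endpoint is done in \cite{beguin} and \cite{florio}, and our shortest subsegment is a two-sided version of the first parameter selected there. The existence of a zero for an inward vector field is classical. Our contribution is the vector field \eqref{field} and the contradiction drawn from its zero, which we have not met elsewhere.

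Section \ref{definitions} contains the definitions and combines torsion and linking number into a single function. Theorem \ref{main} and its version at time $n$ are proved in Section \ref{relation}. Appendix \ref{appendix} recalls why an inward vector field vanishes.

\section{Definitions and a first property}\label{definitions}

\subsection{Notation}

We identify $\R^2$ with $\C$. A \emph{continuous determination of the argument} of a continuous map $w:K\to\C\setminus\{0\}$ is a continuous function $\theta:K\to\R$ such that $w=|w|e^{i\theta}$. When $K$ is a convex subset of $\R^d$, such a function exists and is unique up to an additive constant in $2\pi\Z$ (see Propositions 1.33 and 1.34 in \cite{hatcher}).

An \emph{isotopy} is a path in $\Diff^1(\R^2)$ which is continuous for the compact-open $\mathcal{C}^1$ topology. In particular $(t,z)\mapsto DF_t(z)$ is continuous. From now on $(F_t)_t$ is an isotopy from $Id_{\R^2}$ to $F_1=F$, extended to all $t\geq0$ by $F_{t+1}=F_t\circ F$.

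\subsection{Torsion and Linking number at finite time}

\begin{definition}
Let $n\geq1$ be an integer. For $z\in\R^2$ and $\xi\neq0$, let $v$ be a continuous determination of the argument of $t\mapsto DF_t(z)\xi$. For $x\neq y$, let $u$ be a continuous determination of the argument of $t\mapsto F_t(y)-F_t(x)$. We set
\[
\Tor_n((F_t)_t,z,\xi)=\frac{v(n)-v(0)}{n},\qquad
\Lin_n((F_t)_t,x,y)=\frac{u(n)-u(0)}{n}.
\]
\end{definition}

\subsection{Torsion as a continuous extension of Linking number}

\begin{notation}
Fix $x\neq y$. We write
\[
\xi=y-x,\qquad z(s)=x+s\xi,\qquad \gamma(s)=F(z(s)),\qquad \Delta=\{(r,s):0\leq r\leq s\leq1\}.
\]
\end{notation}

\begin{lemma}\label{chords}
The function $L:\Delta\to\R$ given by
\[
L(r,s)=\Lin_1((F_t)_t,z(r),z(s))\quad\text{for }r<s,\qquad L(s,s)=\Tor_1((F_t)_t,z(s),\xi)
\]
is continuous. For $r<s$, the chord $\gamma(s)-\gamma(r)$ is a positive multiple of $e^{iL(r,s)}\xi$.
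\end{lemma}

\begin{proof}
On the convex set $\Delta\times[0,1]$ consider the continuous map
\[
w(r,s,t)=\int_0^1DF_t\big(z(r+\tau(s-r))\big)\,\xi\,d\tau=
\begin{cases}
\dfrac{F_t(z(s))-F_t(z(r))}{s-r}&\text{if }r<s,\\[2ex]
DF_t(z(s))\,\xi&\text{if }r=s.
\end{cases}
\]
It has no zero, because each $F_t$ is a diffeomorphism. If $\theta$ is a continuous determination of its argument, then $L(r,s)=\theta(r,s,1)-\theta(r,s,0)$ by definition. Hence $L$ is continuous, and $w(r,s,1)$ is a positive multiple of $e^{iL(r,s)}w(r,s,0)=e^{iL(r,s)}\xi$.
\end{proof}

\section{From Linking number to Torsion}\label{relation}

In this notation, Theorem \ref{main} says that the value $l=L(0,1)$ is taken by $L$ on the diagonal $r=s$. Before proving it, we record its version at any finite time. This is the form applied in \cite{florio} to invariant measures, torus diffeomorphisms and twist maps.

\begin{corollary}[Corollary 3.1 in \cite{florio}]
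For every integer $n\geq1$ there is $z\in[x,y]$ such that
\[
\Tor_n((F_t)_t,z,y-x)=\Lin_n((F_t)_t,x,y).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the isotopy $(F_{nt})_{t\in[0,1]}$ and divide by $n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the following standard form of Brouwer's theorem in the plane. Its short proof is given in Appendix \ref{appendix}.

\begin{proposition}\label{inward}
Let $T\subset\R^2$ be a closed triangle with non-empty interior and let $V:T\to\R^2$ be continuous. Suppose that, at every point of each closed side, $V$ has positive scalar product with the inner normal of that side. Then $V$ vanishes at an interior point of $T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The set $L^{-1}(l)$ is compact and contains $(0,1)$. Choose $(a,b)$ in it with $b-a$ minimal. If $a=b$, then $z(a)$ is the required point. Assume that $a<b$, and let
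\[
T=\{(r,s):a\leq r\leq s\leq b\}.
\]
By minimality, $L-l$ has no zero on $T\setminus\{(a,b)\}$. This set, a triangle without one vertex, is connected, so $L-l$ has a constant sign $\sigma\in\{-1,1\}$ on it. Define on $T$ the continuous functions
\[
\alpha(r,s)=\sigma\big(L(a,r)-L(a,s)\big),\qquad
\beta(r,s)=\sigma\big(L(r,s)-L(a,s)\big).
\]
Then $\beta=0$ on the side $r=a$, and $\alpha=0$ on the side $r=s$. On the side $s=b$ we have
\[
\alpha+\beta=|L(a,r)-l|+|L(r,b)-l|>0,
\]
since the first term vanishes only for $r=b$ and the second only for $r=a$. By compactness, there is $\varepsilon\in(0,\pi)$ such that $\alpha+\beta>2\varepsilon$ on this side. The vector field
\begin{equation}\label{field}
V=(\varepsilon-\beta,\ 2\varepsilon-\alpha-\beta)
\end{equation}
then points into $T$:
\[
\begin{array}{c|c|l}
\text{side}&\text{inner normal}&\text{scalar product with }V\\ \hline
r=a&(1,0)&\varepsilon-\beta=\varepsilon>0\\
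r=s&(-1,1)&\varepsilon-\alpha=\varepsilon>0\\
s=b&(0,-1)&\alpha+\beta-2\varepsilon>0.
\end{array}
\]
By Proposition \ref{inward}, $V$ vanishes at some $(r,s)$ with $a<r<s<b$. At this point $\alpha=\beta=\varepsilon$, that is
\[
L(a,r)=L(r,s)=L(a,s)+\sigma\varepsilon.
\]
By Lemma \ref{chords}, the chords $\gamma(r)-\gamma(a)$ and $\gamma(s)-\gamma(r)$ are both positive multiples of $e^{i\sigma\varepsilon}e^{iL(a,s)}\xi$, and hence so is their sum $\gamma(s)-\gamma(a)$. By the same lemma, this sum is a positive multiple of $e^{iL(a,s)}\xi$. Thus $e^{i\sigma\varepsilon}=1$, which contradicts $0<\varepsilon<\pi$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{inward}}\label{appendix}

This is the classical argument of Poincar\'e and Bohl. The hypothesis excludes zeros on $\partial T$. Suppose that $V$ has no zero at all. Since $T$ is convex, the argument of $V$ has a continuous determination $\theta:T\to\R$.

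Fix an interior point $c$ of $T$. If $p$ lies on a side, both $V(p)$ and $c-p$ have positive scalar product with the inner normal of that side. Hence the complex number $(c-p)/V(p)$ is not in $(-\infty,0]$, and its principal argument $\varphi(p)\in(-\pi,\pi)$ is continuous on $\partial T$. Then $\theta+\varphi$ is a continuous determination of the argument of $p\mapsto c-p$ on the whole of $\partial T$. This is impossible, because $c-p$ makes a full turn when $p$ goes once around the triangle.\hfill$\Box$

\end{document}
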